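\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\pv}{\mathrm{p.v.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Uniqueness and convexity for planar fractional capillarity droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In classical capillarity a sessile droplet is convex and is determined by its volume. We prove both facts for the fractional capillarity energy in a half-plane, for every order $s\in(0,1)$, on every hydrophilic or neutral wall, with or without gravity. The result holds for all equilibria, not only for minimizers, and it classifies the relative fractional isoperimetric sets of the half-plane.
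\end{abstract}

\maketitle

\section{Introduction}

The classical theory of sessile droplets has two stages. Wente \cite{Wente} proved that an equilibrium is axially symmetric. The equilibrium equation then becomes an ordinary differential equation, whose analysis leads to the following conclusion (see \cite[Chapter 3]{Finn}):

\medskip

\noindent{\it Given a volume, a contact angle and a nonnegative gravity constant, there is exactly one droplet resting on a horizontal wall, up to horizontal translations. It is convex, and in the absence of gravity it is a spherical cap.}

\medskip

Mihaila \cite{Mi} carried the first stage over to the fractional model of Maggi and Valdinoci \cite{MV}. This paper is about the second stage. Here symmetry does not produce an ordinary differential equation, and no explicit solution is known. In particular, half-disks are not equilibria on a neutral wall \cite[Appendix A]{DMV1}.

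We write points of $\R^2$ as $(x,z)$ and set $H=\{z>0\}$. For $s\in(0,1)$ let
\[
K(Y)=|Y|^{-2-s},\qquad I_s(A,B)=\int_A\int_BK(y-y')\,dy\,dy',\qquad P_s(E)=I_s(E,E^c).
\]
Given an adhesion coefficient $\s\in(-1,1)$ and a gravity constant $g\ge0$, the energy of a set $E\subset H$ with $|E|+P_s(E)<\infty$ is
\[
\E(E)=I_s(E,H\setminus E)+\s\,I_s(E,H^c)+g\int_E z\,.
\]
Let $\HH^s_E(p)=\pv\int(\chi_{E^c}-\chi_E)(y)K(y-p)\,dy$ be the fractional mean curvature. By \cite[Theorems 1.3 and 1.4]{MV}, a regular critical point of $\E$ with fixed area satisfies, for some $\lambda\in\R$,
\begin{equation}\label{EL}
\HH^s_E(p)-(1-\s)\int_{H^c}K(y-p)\,dy+gz=\lambda\qquad\forall\,p=(x,z)\in H\cap\pa E\,,
\end{equation}
and meets the wall at the angle $\theta$ of the fractional Young's law. As we check in Section \ref{sec deriv}, this law can be written as
\begin{equation}\label{young}
\int_0^\theta(\sin t)^s\,dt=\frac{1+\s}2\int_0^\pi(\sin t)^s\,dt\,.
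\end{equation}
We call \emph{droplet} a bounded solution of \eqref{EL} and \eqref{young} whose free boundary $M=\overline{H\cap\pa E}$ is $C^1$ up to the wall and regular inside $H$. The precise definition is Assumption (h1) below. It does not include connectedness or stability.

\begin{theorem}\label{thm main}
Let $s\in(0,1)$, $\s\in(-1,0]$ and $g\ge0$.
\begin{enumerate}[label=(\alph*)]
\item For every $m>0$ there is exactly one droplet $E_m$ of area $m$, up to horizontal translations. Its translates are the only minimizers of $\E$ among sets of area $m$.
\item After a translation,
\begin{equation}\label{profile}
E_m=\{(x,z):0<z<h,\ |x|<r(z)\}\,,
\end{equation}
where $r$ is strictly decreasing and strictly concave. In particular $E_m$ is convex. In this position $E_m\subset E_{m'}$ whenever $m<m'$.
\item The free boundary of $E_m$ is not of class $C^{2,\alpha}$ up to the wall for any $\alpha\in(s,1)$.
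\end{enumerate}
\end{theorem}

We will see that every droplet with $\s\le0$ has the form \eqref{profile}. We call $r$ its profile, $h$ its height and $b=r(0)$ its base radius. Convexity and uniqueness both come from one inequality between profiles.

\begin{theorem}\label{thm comparison}
For $i=0,1$ let $E_i$ be a droplet with parameters $(s,\s_i,g_i)$, profile $r_i$, height $h_i$ and base radius $b_i$. If
\[
-1<\s_0\le\s_1\le0\,,\qquad g_0\ge g_1\ge0\,,\qquad b_0\le b_1\,,
\]
then $h_0\le h_1$ and
\[
r_0'(z)<r_1'(\zeta)\qquad\mbox{whenever }0<\zeta<z<h_0\,.
\]
\end{theorem}

\begin{remark}
The symmetry theorem of \cite{Mi} assumes that $M$ is $C^{2,\alpha}$ up to the wall with $\alpha>s$. By Theorem \ref{thm main}(c), the droplets considered here never satisfy this hypothesis, so we prove their symmetry directly. A similar loss of boundary regularity occurs for the regional fractional Laplacian \cite{FR}.
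\end{remark}

When $g=0$ the problem is scale invariant, and Theorem \ref{thm main} gives the following corollary.

\begin{corollary}
For $s\in(0,1)$ and $\s\in(-1,0]$, the equality cases of positive area in the sharp inequality
\[
I_s(E,H\setminus E)+\s\,I_s(E,H^c)\ge S(s,\s)\,|E|^{1-s/2},\qquad E\subset H\,,
\]
are the dilations and horizontal translations of a single convex set. For $\s=0$ this is the relative fractional isoperimetric inequality in the half-plane.
\end{corollary}

\begin{remark}
We do not treat hydrophobic walls ($\s>0$) or higher dimensions, and we do not know whether Theorem \ref{thm main}(a),(b) holds there. The sign of $\s$ enters through Proposition \ref{prop normal}. The dimension enters through Lemma \ref{lem crossing}.
\end{remark}

Let us place these results in the literature. Fractional perimeter minimizers were first studied in \cite{CRS}. The fractional Alexandrov theorem \cite{CFSW,CFMN} classifies bounded regular sets of constant fractional mean curvature, because reflections alone force such a set to be a ball. On a wall, reflections leave a whole profile undetermined. For droplets, existence in bounded containers and density estimates are in \cite{MV}, planar blow-up cones are classified in \cite{DMV2}, and axial symmetry is in \cite{Mi}. For $\s=g=0$, existence, smoothness and symmetry of minimizers in a half-space are studied in \cite{MNP}. Small drops in an external potential, without a wall, are perturbations of a ball; see \cite{BNO}. To our knowledge, neither uniqueness nor convexity of the fractional sessile droplet was previously known for any value of the parameters. Uniqueness for other nonlocal problems has been obtained by spectral methods \cite{FL} and by convexity along interpolation curves \cite{DYY}. We use neither.

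The obstacle is that \eqref{EL} has no useful comparison principle between two droplets: if one touches the other from inside, we learn only that it has the larger multiplier. We therefore differentiate \eqref{EL} along the free boundary, which removes $\lambda$. The differentiated equation has a comparison principle of a different type, for two curves that are tangent and \emph{cross} at the point of tangency. We produce such a point by dilating one droplet until the slopes of the two profiles first agree at some height, and then translating it along the wall. This is the sliding method of \cite{BN}, applied to slopes. Two further ingredients are needed. A geometric estimate shows that the opposite side of the droplet contributes with the right sign, and a shear prevents the first contact from escaping to the wall, where the equation is singular.

\section{The Derivative of Fractional Mean Curvature}\label{sec deriv}

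The following assumption defines a droplet and is in force in Sections \ref{sec deriv}--\ref{sec comp}.

\medskip

\noindent\textbf{Assumption} (h1): We have $s\in(0,1)$, $\s\in(-1,0]$ and $g\ge0$. The set $E\subset H$ is nonempty, bounded and open. The set $M=\overline{H\cap\pa E}$ is a compact $C^1$ curve, possibly disconnected, with boundary $M\cap\pa H$ and with $E$ on one side of it. At its endpoints, if any, $M$ meets the wall at the angle $\theta$ of \eqref{young}, measured inside $E$. In $H$, the curve $M$ is locally $C^{2,\alpha}$ for some $\alpha\in(s,1)$, its curvature is bounded by $C/z$, and \eqref{EL} holds.

\medskip

We set
\[
a=\frac{1-\s}2\in\Big[\frac12,1\Big)\,,\qquad \Psi(t)=\int_{-\infty}^tK(u,1)\,du\,,\qquad k=\Psi(+\infty)\,.
\]
Then $\int_\R K(x,z)\,dx=kz^{-1-s}$, and \eqref{EL} reads
\begin{equation}\label{EL2}
\HH^s_E=\lambda+\frac{2ak}s\,z^{-s}-gz\,.
\end{equation}
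The substitution $u=\cot t$ turns \eqref{young} into $\Psi(\cot\theta)=ak$. In particular $\theta\in(0,\pi/2]$.

For $\de>0$ let $K_\de(Y)=(|Y|^2+\de^2)^{-1-s/2}$ and
\[
\HH^{s,\de}_E(p)=\int(\chi_{E^c}-\chi_E)(y)\,K_\de(y-p)\,dy=\|K_\de\|_{L^1}-2\,(K_\de*\chi_E)(p)\,.
\]
In a disk of radius comparable to $z$ around $p=(x,z)\in M\cap H$, the curve $M$ is a graph with curvature at most $C/z$. Subtracting the tangent half-plane, we find that
\begin{equation}\label{Hdelta}
|\HH^{s,\de}_E(p)|\le Cz^{-s},\qquad \HH^{s,\de}_E\to\HH^s_E\quad\mbox{locally uniformly on }M\cap H\,.
\end{equation}

Let $F$ be a sector, or a bounded open set whose boundary consists of finitely many $C^1$ arcs. Let $\pa F$ be $C^{2,\alpha}$ near $p\in\pa F$, and let $v$ be tangent to $\pa F$ at $p$. We define
\begin{equation}\label{Gdelta}
\G^\de_F(p,v)=\int_{\pa F}K_\de(y-p)\,\nu_F(y)\cdot v\,d\mathcal H^1_y
=-(2+s)\int_F\frac{v\cdot(y-p)\,dy}{(|y-p|^2+\de^2)^{2+s/2}}\,,
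\end{equation}
where the second equality is the divergence theorem. The formula for the derivative of $\HH^s_E$ behind the next lemma is known \cite{CFSW,CFMN}.

\begin{lemma}\label{lem gamma}
\begin{enumerate}[label=(\alph*)]
\item The limit $\G_F=\lim_{\de\to0}\G^\de_F$ exists, locally uniformly in $(p,v)$. For every linear map $L$ with $\det L=1$,
\begin{equation}\label{linear}
\G_{LF}(Lp,Lv)=\pv\int_{\pa F}K\big(L(y-p)\big)\,\nu_F(y)\cdot v\,d\mathcal H^1_y\,.
\end{equation}
The principal value may be taken symmetrically in any regular $C^{2,\alpha}$ parameter.
\item If $E$ satisfies (h1), then at $p=(x,z)\in M\cap H$,
\begin{equation}\label{dEL}
\G_E(p,v)=-(v\cdot e_2)\Big(akz^{-1-s}+\frac g2\Big)\,.
\end{equation}
\item For the sector $W_q=\{z>0,\ x<-qz\}$ we have $\G_{W_q}\big((-qz,z),(q,-1)\big)=\Psi(q)\,z^{-1-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\nu_F\cdot v\,d\mathcal H^1$ is invariant under $L$, so $\G^\de_{LF}(Lp,Lv)$ is the integral in \eqref{linear} with $K_\de$ in place of $K$. Parametrize $\pa F$ near $p$ by $y(t)=p+tw+O(t^2)$. For some constant $\beta$, and uniformly in $\de$,
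\[
\nu_F(y(t))\cdot v=\beta t+O(|t|^{1+\alpha})\,,\qquad K_\de\big(L(y(t)-p)\big)=K_\de(tLw)+O(|t|^{-1-s})\,.
\]
Thus the integrand is odd in $t$ up to an error $O(|t|^{\alpha-1-s})$, which is integrable. Dominated convergence gives (a).

The derivative of $\HH^{s,\de}_E$ in the direction $v$ is $2\G^\de_E$. By (a) and \eqref{Hdelta}, the derivative of $\HH^s_E$ along $M$ is $2\G_E$, so (b) follows from \eqref{EL2}. In (c) only the horizontal side of the sector contributes, and it gives $\int_{-\infty}^0K(x+qz,z)\,dx$.
\end{proof}

On the slanted side of $W_q$, the function $\HH^s_{W_q}-(2ak/s)z^{-s}$ is a constant multiple of $z^{-s}$. By the proof of (b) and by (c), it vanishes exactly when $\Psi(q)=ak$. Hence \eqref{young} defines the same angle as \cite[Theorem 1.4]{MV}.

When the right side of $F$ is a graph $x=\rho(z)$, we abbreviate
\[
\G_F(z)=\G_F\big((\rho(z),z),(-\rho'(z),-1)\big)\,.
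\]
This quantity is invariant under horizontal translations, and $\G_{RF}(z)=R^{-1-s}\G_F(z/R)$ for $R>0$.

\section{Symmetry and Position of the Normals}

For $p,q$ in the open first quadrant or on its boundary, with $p\ne q$, let $\bar q$ be the mirror image of $q$ in the axis $\{x=0\}$ and set
\[
T(p,q)=K(p-q)-K(p-\bar q)\,.
\]
This kernel is symmetric, and it is positive when neither point is on the axis. We define $T_\de$ in the same way from $K_\de$.

Step one of the next proof computes the first variation of a continuous Steiner symmetrization, an idea taken from \cite{CHVY}.

\begin{proposition}\label{prop sym}
After a horizontal translation, a droplet has the form \eqref{profile}. The profile belongs to $C^1([0,h))\cap C^{2,\alpha}_{\rm loc}((0,h))$, and it satisfies
\[
r(0)>0\,,\qquad r'(0)=-\cot\theta\,,\qquad r(z)\to0\ \mbox{ and }\ r'(z)\to-\infty\ \mbox{ as }z\to h\,.
\]
\end{proposition}

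\begin{proof}
{\it Step one}: We show that the horizontal sections of $E$ are intervals with a common midpoint. For a.e.\ $z$ the section at height $z$ is a finite union of intervals. Their number is integrable in $z$, by the coarea formula, and bounded for small $z$, by transversality. Fix $t\in\R$. Let $A$ be the union of all these intervals whose midpoint is larger than $t$, and let $B=E\setminus A$.

By \eqref{EL2}, $\HH^s_E$ has the same value at the two ends of each interval. Integrating first in $x$ and using \eqref{Hdelta} and dominated convergence, we get $\int_A\pa_x(K_\de*\chi_E)\to0$. Since $\pa_xK_\de$ is odd, this means that
\[
\int_A\int_B\pa_xK_\de(y-y')\,dy'\,dy\to0\,.
\]
Consider an interval $I$ of $A$ and an interval $J$ of $B$, at distinct heights $z$ and $z'$. The function $K_\de(\cdot,z-z')*\chi_J$ is symmetric and strictly decreasing about the midpoint of $J$. The right end of $I$ is farther from that midpoint than the left end. So the pair $(I,J)$ gives a strictly negative contribution, for every $\de\ge0$. By Fatou's lemma, $|A|=0$ or $|B|=0$. As $t$ is arbitrary, the claim follows. We place the common midpoint at $x=0$.

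\smallskip

\noindent{\it Step two}: By step one, $\nu_E\cdot e_1\ge0$ on $M^+=M\cap H\cap\{x>0\}$. If equality held at $p\in M^+$, then $e_1$ would be tangent at $p$. Then \eqref{dEL} and Fatou's lemma would give
\[
0=\lim_{\de\to0}\int_{M^+}T_\de(p,y)\,\nu_E\cdot e_1\,d\mathcal H^1_y\ge\int_{M^+}T(p,y)\,\nu_E\cdot e_1\,d\mathcal H^1_y>0\,.
\]
Hence each component of $M^+$ is a graph over an interval of heights, and these intervals are disjoint. Each graph ends on the axis, where the tangent is horizontal by symmetry, or on the wall away from the axis.

\smallskip

\noindent{\it Step three}: It remains to show that the highest component $A$ of $E$ reaches the wall. Otherwise $\pa A\subset H$, and since $E\setminus A$ lies below $A$,
\[
\int_{\pa A}\HH^{s,\de}_E\,\nu_E\cdot e_2\,d\mathcal H^1=-2\int_A\int_{E\setminus A}\pa_zK_\de(y-y')\,dy'\,dy\ge0\,.
\]
By \eqref{EL2}, the left side tends to $-\int_A(2akz^{-1-s}+g)<0$, a contradiction.
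\end{proof}

From now on we write $P(z)=(r(z),z)$. By \eqref{dEL},
\begin{equation}\label{main eq}
\G_E(z)=akz^{-1-s}+\frac g2\qquad\forall z\in(0,h)\,.
\end{equation}
The normal line to $M$ at $P(z)$ meets the axis at the height
\[
c(z)=z+r(z)r'(z)\,.
\]
We will show that this height is never positive, using two properties of $T$.

\begin{lemma}\label{lem T}
Let $p=(r,z)$ with $r,z>0$.
\begin{enumerate}[label=(\alph*)]
\item If $q=(\xi,\zeta)$ with $\xi>0$, $0\le\zeta<z$ and $|q|\ge|p|$, then $T(p,q)\ge T\big(p,(|q|,0)\big)$.
\item We have $\displaystyle\int_0^{|p|}T\big(p,(x,0)\big)\,x\,dx<\frac12\,k\,r\,z^{-1-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $q$ move on a fixed circle $|q|=\varrho$, with $\zeta\in[0,z)$ as the parameter. Then $T=t_-^{-\beta}-t_+^{-\beta}$, where $\beta=1+s/2$ and $t_\pm=|p|^2+\varrho^2-2z\zeta\pm2r\xi$. We compute
\[
\frac{dT}{d\zeta}=\frac{2\beta}\xi\Big[t_-^{-\beta-1}(z\xi-r\zeta)-t_+^{-\beta-1}(z\xi+r\zeta)\Big]\,,
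\]
\[
t_+(z\xi-r\zeta)-t_-(z\xi+r\zeta)=2r\big[\varrho^2(2z-\zeta)-\zeta|p|^2\big]\ge0\,.
\]
Since $t_+\ge t_->0$, these give $dT/d\zeta\ge0$.

(b) First, $\int_0^\infty T(p,(x,0))\,x\,dx=\int_\R xK(x-r,z)\,dx=krz^{-1-s}$. Next, the inversion $x^*=|p|^2/x$ satisfies $|p-(\pm x^*,0)|=(|p|/x)\,|p-(\pm x,0)|$. Therefore
\[
\int_{|p|}^\infty T\big(p,(x,0)\big)\,x\,dx=\int_0^{|p|}\Big(\frac{|p|}x\Big)^{2-s}T\big(p,(x,0)\big)\,x\,dx>\int_0^{|p|}T\big(p,(x,0)\big)\,x\,dx\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop normal}
Every droplet satisfies $c\le0$ on $(0,h)$. In particular $r'<0$ on $(0,h)$.
\end{proposition}

\begin{proof}
Fix $z$, let $p=P(z)$, and consider the rotation field $X(x,\zeta)=(\zeta-c(z),-x)$. We have $X(p)=r(z)(-r'(z),-1)$. The field $K_\de(y-p)\,(X(y)-X(p))$ is divergence free, so $X(p)$ may be replaced by $X(y)$ in the boundary integral defining $\G^\de_E(p,X(p))$.

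The form $\nu_E\cdot X\,d\mathcal H^1$ equals $(c(\zeta)-c(z))\,d\zeta$ on the right side of $E$, its opposite on the left side, and $x\,dx$ on the base. Hence
\begin{equation}\label{torque}
r(z)\G^\de_E(z)=\int_0^hT_\de\big(p,P(\zeta)\big)\big(c(\zeta)-c(z)\big)\,d\zeta+\int_0^bT_\de\big(p,(x,0)\big)\,x\,dx\,.
\end{equation}

The function $c$ is integrable and bounded above, and $c(0)=-b\cot\theta\le0$. Suppose that the open set $A=\{c>c_1\}$ is nonempty for some $c_1>0$. It stays away from $z=0$, and $X(p)$ is bounded for $z\in A$. So the left side of \eqref{torque} converges uniformly on $A$.

Integrate \eqref{torque} over $z\in A$. The contribution of $A\times A$ vanishes by antisymmetry. For $z\in A$ and $\zeta\notin A$ we have $c(\zeta)-c(z)\le-c_-(\zeta)$, where $c_-=\max\{-c,0\}$. Also $c_-=0$ on $A$. By Fatou's lemma,
\begin{equation}\label{cut}
\int_Ar\,\G_E\,dz\le\int_A\Big[\int_0^bT\big(P(z),(x,0)\big)\,x\,dx-\int_0^hT\big(P(z),P(\zeta)\big)\,c_-(\zeta)\,d\zeta\Big]dz\,.
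\end{equation}

We claim that the bracket is at most $\int_0^{|p|}T(p,(x,0))\,x\,dx$, where $p=P(z)$. This is clear if $b\le|p|$. If $b>|p|$, let $\varrho(\zeta)=|P(\zeta)|$, so that $\varrho\varrho'=c$, $\varrho(0)=b$ and $\varrho(z)=|p|$. The chain rule and Lemma \ref{lem T}(a) give
\begin{align*}
\int_{|p|}^bT\big(p,(x,0)\big)\,x\,dx&=-\int_{\{\zeta<z,\ \varrho(\zeta)>|p|\}}T\big(p,(\varrho(\zeta),0)\big)\,c(\zeta)\,d\zeta\\
&\le\int_0^zT\big(p,P(\zeta)\big)\,c_-(\zeta)\,d\zeta\,,
\end{align*}
which proves the claim.

By Lemma \ref{lem T}(b), the bracket is strictly less than $\frac12krz^{-1-s}$. On the other hand $r\G_E\ge\frac12krz^{-1-s}$, by \eqref{main eq} and because $a\ge\frac12$. This contradicts \eqref{cut}.
\end{proof}

\section{Proof of the Comparison Principle}\label{sec comp}

We begin with the comparison at a tangential crossing.

\begin{lemma}\label{lem crossing}
Let $E$ be a droplet, $z_*\in(0,h)$ and $q=-r'(z_*)>0$. Let
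\[
F=\{0<z<h_F,\ l(z)<x<\rho(z)\}
\]
be a set as in \eqref{Gdelta}, with $h_F\ge h$; the values $h_F=\infty$ and $l=-\infty$ are allowed. Assume that
\begin{enumerate}[label=(\roman*)]
\item $\rho(z_*)=r(z_*)$, $\rho'(z_*)=r'(z_*)$, and $r'\le\rho'$ on $(0,h)$;
\item $l\le-r$ on $(0,h)$;
\item $q\rho'\le1$ on $(0,h_F)$.
\end{enumerate}
Then $\G_E(z_*)\le\G_F(z_*)$, with strict inequality if $|E\Delta F|>0$.
\end{lemma}

\begin{proof}
Let $p=P(z_*)$ and, for $y=(x,z)$, let
\[
\ell(y)=(q,-1)\cdot(y-p)=q\big(x-r(z_*)\big)+z_*-z\,.
\]
By \eqref{Gdelta},
\[
\G^\de_F(z_*)-\G^\de_E(z_*)=(2+s)\int\frac{(\chi_E-\chi_F)(y)\,\ell(y)}{(|y-p|^2+\de^2)^{2+s/2}}\,dy\,.
\]
By monotone convergence, it is enough to show that $\ell\ge0$ on $E\setminus F$ and $\ell\le0$ on $F\setminus E$.

If $z>z_*$, then (i) and (ii) show that the section of $E$ is contained in that of $F$. At a point of $F$ we have $x<\rho(z)$, so $\ell\le0$ by (iii).

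If $z<z_*$, then $\rho(z)\le r(z)$ by (i). At a point of $E\setminus F$ we have $x\ge\rho(z)$ by (ii), so $\ell\ge0$ by (iii). At a point of $F\setminus E$ we have $x\le-r(z)<0$. There
\[
\ell\le-q\,r(z_*)+z_*=c(z_*)\le0\,,
\]
by Proposition \ref{prop normal}.
\end{proof}

\begin{lemma}\label{lem slope}
Every droplet satisfies $r'<-\cot\theta$ on $(0,h)$.
\end{lemma}

\begin{proof}
Otherwise $r'$ attains its maximum $-q\ge-\cot\theta$ at some $z_*\in(0,h)$. Apply Lemma \ref{lem crossing} to the horizontal translate of $W_q$ whose boundary passes through $P(z_*)$. We get $\G_E(z_*)<\Psi(q)z_*^{-1-s}\le akz_*^{-1-s}$, which contradicts \eqref{main eq}.
\end{proof}

The next lemma supplies a barrier near the wall. Let $S_\e(x,z)=(x+\e z,z)$.

\begin{lemma}\label{lem shear}
For every droplet $E$ there is $\eta>0$ such that $\G_{S_\e E}(z)<\G_E(z)$ whenever $0<z<\eta$ and $0<\e<\eta$.
\end{lemma}

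\begin{proof}
Write $K(S_\e Y)=(1+\e\,n_\e(Y))K(Y)$. The function $n_\e(Y)$ is even and $0$-homogeneous in $Y$, and it is smooth in $(\e,Y)$ for $Y\neq0$, including at $\e=0$. Let $p=P(z)$ and $v=(-r'(z),-1)$. By \eqref{linear},
\begin{equation}\label{shear}
\frac{\G_{S_\e E}(z)-\G_E(z)}\e=n_\e(v)\,\G_E(z)+\int_{\pa E}\big(n_\e(y-p)-n_\e(v)\big)K(y-p)\,\nu_E\cdot v\,d\mathcal H^1_y\,.
\end{equation}
Multiply by $z^{1+s}$ and let $(z,\e)\to(0,0)$. By \eqref{main eq}, $z^{1+s}\G_E(z)\to ak=\G_W(1)$, where $W=W_{\cot\theta}$.

In the integral we move the contact point $(b,0)$ to the origin and dilate by $1/z$. The right side and the base of $E$ then converge, in $C^1$ on bounded sets, to the two sides of $W$. The left side escapes to infinity. By the curvature bound in (h1), near the rescaled point $p$ both $n_\e(y-p)-n_\e(v)$ and $\nu_E\cdot v$ are $O(|y-p|)$, uniformly. So the integrand is $O(|y-p|^{-s})$ there. Moreover $\pa E$ consists of three monotone arcs, so its length in a disk is at most a constant times the radius. The region $|y-p|>N$ therefore contributes $O(N^{-1-s})$.

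Thus we can pass to the limit. We obtain the right side of \eqref{shear} for the set $W$, with $z=1$ and $\e=0$. Since \eqref{shear} also holds for $W$, and $S_\e W=W_{\cot\theta-\e}$, this limit equals
\[
\frac d{d\e}\Big|_{\e=0}\Psi(\cot\theta-\e)=-(\sin\theta)^{2+s}<0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm comparison}]
Let $a_i$ and $\theta_i$ correspond to $\s_i$. Then $a_0\ge a_1$ and $\cot\theta_0\ge\cot\theta_1$. For $R>1$ with $Rh_1\ge h_0$, define on $(0,h_0)$
\[
d_R(z)=R\,r_1(z/R)-r_0(z)\,,\qquad f_R(z)=-d_R'(z)=r_0'(z)-r_1'(z/R)\,.
\]
We have $d_R(0)\ge(R-1)b_1>0$ and $f_R(0)\le0$. Let $\mathcal S$ be the set of those $R>1$ for which $Rh_1\ge h_0$ and $f_R\le0$ on $(0,h_0)$.

\smallskip

\noindent{\it Step one}: Suppose that $f_R$ attains its maximum $\e\ge0$ at $z_*\in(0,h_0)$, and that
\begin{equation}\label{small}
\e h_0\le d_R(0)\,,\qquad \e\,|r_0'(z_*)|\le1\,.
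\end{equation}
We show that
\begin{equation}\label{step1}
\e>0\qquad\mbox{and}\qquad\G_{S_\e E_1}(z_*/R)\ge\G_{E_1}(z_*/R)\,.
\end{equation}
Let $t=d_R(z_*)+\e z_*$ and $F=S_\e(RE_1)-(t,0)$. The two sides of $F$ are
\[
\rho(z)=Rr_1(z/R)+\e z-t\,,\qquad l(z)=-Rr_1(z/R)+\e z-t\,.
\]
We check the hypotheses of Lemma \ref{lem crossing} for $E_0$ and $F$. Condition (i) holds by the choice of $\e$ and $t$. Condition (iii) follows from $\rho'\le\e$ and \eqref{small}. For (ii), note that $d_R(z)+\e z$ is nondecreasing. Hence $t\ge d_R(0)$, and
\[
-r_0(z)-l(z)=d_R(z)-\e z+t\ge2d_R(0)-2\e z\ge0\,.
\]
The base of $F$ is longer than that of $E_0$, so the lemma gives
\[
\G_{E_0}(z_*)<R^{-1-s}\,\G_{S_\e E_1}(z_*/R)\,.
\]
On the other hand, by \eqref{main eq},
\[
R^{-1-s}\,\G_{E_1}(z_*/R)=a_1kz_*^{-1-s}+\frac{g_1}{2R^{1+s}}\le\G_{E_0}(z_*)\,.
\]
These two inequalities imply \eqref{step1}.

\smallskip

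\noindent{\it Step two}: We show that if $R\in\mathcal S$, then $Rh_1>h_0$ and $f_R<0$ on $(0,h_0)$. Since $d_R$ is nondecreasing, letting $z\to h_0$ gives $Rr_1(h_0/R)\ge d_R(0)>0$. So $Rh_1>h_0$. An interior zero of $f_R$ would be a maximum with $\e=0$, which step one excludes.

\smallskip

\noindent{\it Step three}: We show that for every $R_0>1$ there is $\bar z\in(0,h_0)$ such that
\begin{equation}\label{narrow}
R\ge R_0\,,\quad Rh_1\ge h_0\,,\quad f_R\le0\ \mbox{ on }[\bar z,h_0)\qquad\Longrightarrow\qquad R\in\mathcal S\,.
\end{equation}
If the hypotheses hold but $R\notin\mathcal S$, then $f_R$ attains a maximum $\e>0$ at some $z_*\in(0,\bar z)$. We have
\[
\e\le\sup_{(0,\bar z)}|r_0'+\cot\theta_0|+\sup_{(0,\bar z)}|r_1'+\cot\theta_1|\,,
\]
and the right side tends to zero with $\bar z$, independently of $R$. Choose $\bar z$ so small that \eqref{small} holds for all $R\ge R_0$, and that $\e$ and $\bar z$ are less than the constant $\eta$ of Lemma \ref{lem shear} for $E_1$. Then \eqref{step1} contradicts that lemma.

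\smallskip

\noindent{\it Step four}: We slide $R$ from infinity down to $1$. Take $\bar z$ from step three with $R_0=2$. By Lemma \ref{lem slope}, and because $r_0'\to-\infty$ at $h_0$,
\[
\sup_{[\bar z,h_0)}r_0'<-\cot\theta_0\le-\cot\theta_1\,.
\]
Also $r_1'(z/R)\to-\cot\theta_1$ uniformly on $(0,h_0)$ as $R\to\infty$. By \eqref{narrow}, $\mathcal S$ contains all large $R$.

Let $R_*=\inf\{R>1:[R,\infty)\subset\mathcal S\}$, and suppose that $R_*>1$. By continuity $R_*\in\mathcal S$. By step two, $R_*h_1>h_0$ and $f_{R_*}<0$ on $(0,h_0)$. Take $\bar z$ from step three with $R_0=(1+R_*)/2$. As $R\to R_*$, we have $r_1'(z/R)\to r_1'(z/R_*)$ uniformly on $[\bar z,h_0]$, while $f_{R_*}\to-\infty$ at $h_0$. Hence $f_R<0$ on $[\bar z,h_0)$ for all $R$ near $R_*$. By \eqref{narrow} these $R$ belong to $\mathcal S$, which contradicts the definition of $R_*$.

Therefore $\mathcal S=(1,\infty)$. Letting $R\to1$ gives $h_0\le h_1$. Step two with $R=z/\zeta$ gives $r_0'(z)<r_1'(\zeta)$.
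\end{proof}

\section{Minimizers and the Geometry at the Wall}

To finish we must show that minimizers exist and are droplets. Call $E$ \emph{almost minimizing} for an energy if a modification $F$ of $E$ in a small disk lowers that energy by at most $\Lambda|E\Delta F|$. We use the following known results, all of which are local.

\begin{enumerate}[label=(R\arabic*)]
\item A planar set that is almost minimizing for $P_s$ has $C^1$ boundary. If such sets, with a common $\Lambda$, converge in $L^1$ to a half-plane in a disk, then in a smaller disk their boundaries are graphs converging in $C^1$. See \cite{CG,SV}, \cite[Section 3]{FFMMM} and \cite[Theorem 1.6]{MV}.
\item Suppose that a Lipschitz graph has fractional mean curvature equal, in the weak sense, to a smooth function $f$ of the point. Then it is smooth, with interior bounds depending only on its Lipschitz constant and on $f$. This follows by iterating \cite[Theorem 1.5]{Fall}. It applies to boundaries that are only locally graphs, because the far part of the set contributes a smooth function of the point.
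\item Let $E$ be almost minimizing for $I_s(E,H\setminus E)+\s I_s(E,H^c)$. Then $E$ and $H\setminus E$ each fill a fixed fraction of every small disk centered on $M$; this is \cite[Theorem 1.7]{MV}, applied to $E$ with $\s$ and to $H\setminus E$ with $-\s$. Blow-ups at points of $M\cap\pa H$ subconverge to locally minimizing cones in $H$. Any such cone other than $\emptyset$ and $H$ is $W_{\cot\theta}$ or its mirror image. See \cite[Theorem A.2]{MV} and \cite[Corollary 1.3, Theorem 1.4]{DMV2}.
\end{enumerate}

\begin{proposition}\label{prop min}
Let $\s\in(-1,0]$, $g\ge0$ and $m>0$. Then $\E$ has a minimizer among sets of area $m$, and every minimizer is a droplet up to a null set.
\end{proposition}

\begin{proof}
We have $|E\setminus(E+Y)|=|E\setminus(E-Y)|$ for all $Y$. So the pairs $(y,y')\in E\times E^c$ with $y'$ higher than $y$ account for half of $P_s(E)$, and in all these pairs $y'\in H$. Let $J(E)$ be the integral of $K(y-y')$ over the pairs in $E\times(H\setminus E)$ with $y'$ lower than $y$. It follows that
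\begin{equation}\label{split}
\E(E)=\frac{1+\s}2P_s(E)+(1-\s)J(E)+g\int_Ez\,.
\end{equation}
Each term is nonnegative and lower semicontinuous under $L^1$ convergence.

Horizontal Steiner symmetrization preserves $I_s(E,H^c)$ and $\int_Ez$. It strictly decreases $P_s(E)$ unless almost all sections are intervals with a common midpoint. This follows from the strict Riesz inequality \cite[Theorem 3.9]{LL}, applied to each pair of sections. So we may consider only sets of the form $\{|x|<r(z)\}$, and every minimizer has this form after a translation.

\smallskip

\noindent{\it Step one}: We show that a minimizer $E$ is bounded and almost minimizing. Comparing $E$ with the dilation of $F$ that has area $m$, and using \eqref{split}, we find $\Lambda$ such that
\begin{equation}\label{Lambda}
\E(E)\le\E(F)+\Lambda\big||F|-m\big|\qquad\mbox{whenever }\big||F|-m\big|\le m/2\,.
\end{equation}
Let $u(R)=|E\setminus B_R|$. We have
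\begin{equation}\label{cutoff}
\E(E)=\E(E\cap B_R)+\E(E\setminus B_R)-2I_s(E\cap B_R,E\setminus B_R)\,.
\end{equation}
Combine this with \eqref{Lambda}, \eqref{split} and the fractional isoperimetric inequality. For large $R$ we get
\[
u(R)^{1-s/2}\le C\,I_s(E\cap B_R,E\setminus B_R)\le C\int_{E\setminus B_R}(|y|-R)^{-s}\,dy\,.
\]
Integrating over $R\in(t,t+\ell)$ gives $u(t+\ell)^{1-s/2}\le C\ell^{-s}u(t)$. De Giorgi's iteration with $\ell=2^{-j}$ shows that $u$ vanishes for large $R$.

Thus $E$ is bounded. By \eqref{Lambda} it is almost minimizing in the sense of (R3). It is also almost minimizing for $P_s$ on compact subsets of $H$, where the potential $z^{-s}$ is bounded.

\smallskip

\noindent{\it Step two}: We show that a minimizer is a droplet. By (R1), (R2) and the weak Euler--Lagrange equation \cite[Theorem 1.3]{MV}, $M\cap H$ is smooth and \eqref{EL} holds.

Let $(x_0,0)\in M$ with $x_0\ge0$. By (R3), every blow-up at this point is $W=W_{\cot\theta}$ or its mirror image. Neither set is symmetric about the axis, so $x_0>0$. Since the sections of $E$ are intervals centered at $0$, the blow-up is $W$. As it is unique, the whole family of rescalings converges to $W$.

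By the density estimates, the rescaled free boundaries converge locally in Hausdorff distance to the slanted side of $W$. By (R1) and (R2), the convergence is smooth away from the vertex. Hence, near $(x_0,0)$, the set $M$ is a single $C^1$ arc that meets the wall at the angle $\theta$ and has curvature $o(1/z)$. Such points are isolated, so there are finitely many, and (h1) holds.

\smallskip

\noindent{\it Step three}: We prove existence. Suppose that all vertical sections of a set $E$ over $\{|x|>R\}$ have length at most $\eta$. Then $E$ fills less than half of any disk of radius $4\eta$ centered in $\{|x|>R+4\eta\}$. Consequently
\begin{equation}\label{tight}
|E\cap\{|x|>R+4\eta\}|\le C\eta^sP_s(E)\,.
\end{equation}
For a symmetrized set of area $m$ we may take $\eta=m/(2R)$. If $g>0$, a symmetrized minimizing sequence is therefore tight horizontally, and it is tight vertically because of gravity. It has bounded $P_s$ by \eqref{split}. So a subsequence converges in $L^1$, and the limit is a minimizer.

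For $g=0$, take minimizers $E_j$ corresponding to $g_j\to0^+$. Bounded sets approximate the infimum for $g=0$, by \eqref{cutoff}, the integration in $R$ performed in step one, and a dilation. Hence $\{E_j\}$ is a minimizing sequence for $g=0$. By step two and Proposition \ref{prop normal}, the profiles of the $E_j$ decrease, so their horizontal sections above height $R$ have length at most $m/R$. Estimate \eqref{tight}, with the variables exchanged, gives vertical tightness, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} (a) and (b)]
Theorem \ref{thm comparison} with $E_0=E_1$ shows that $r'$ is strictly decreasing for every droplet. Also $r'<0$, by Proposition \ref{prop normal}.

Now take two centered droplets with the same parameters and $b_0\le b_1$. Letting $\zeta\to z$ in Theorem \ref{thm comparison} gives $r_0'\le r_1'$. Hence
\[
r_1-r_0\ge b_1-b_0\qquad\mbox{on }(0,h_0)\,.
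\]
If $b_0<b_1$, then $E_0\subset E_1$ and $|E_0|<|E_1|$. If $b_0=b_1$, we may exchange the indices, and so $E_0=E_1$. Thus droplets are ordered by inclusion and are determined by their area. Proposition \ref{prop min} gives existence and identifies the minimizers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} (c)]
Suppose that $r$ is $C^{2,\alpha}$ up to $z=0$, with $\alpha\in(s,1)$. Let
\[
\kappa=-r''(0)\,(\sin\theta)^{2+s}\ge0\,.
\]
We split $\G_E(z)$ into the contributions of the base and of the two sides, and let $z\to0$.

The base contributes at most
\[
z^{-1-s}\,\Psi\Big(\frac{b-r(z)}z\Big)=akz^{-1-s}+\frac\kappa2\,z^{-s}+O(z^{\alpha-s})\,.
\]
The left side contributes
\[
\int_0^hK\big(r(\zeta)+r(z),\zeta-z\big)\big(r'(\zeta)+r'(z)\big)\,d\zeta\le-c_0\,,
\]
where $c_0>0$ does not depend on $z$. The right side contributes
\[
\pv\int_0^hK\big(r(\zeta)-r(z),\zeta-z\big)\big(r'(\zeta)-r'(z)\big)\,d\zeta\,.
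\]
In the last integral, the interval $(0,2z)$ gives $O(z^{\alpha-s})$, by the cancellation used in Lemma \ref{lem gamma}. Let $Q(z)$ be the integral over $(2z,h)$. Its integrand is nonpositive by concavity. Setting $\zeta=zt$ and applying Fatou's lemma,
\[
\limsup_{z\to0}z^sQ(z)\le-\kappa\int_2^\infty(t-1)^{-1-s}\,dt=-\frac\kappa s\,.
\]
By \eqref{main eq} we therefore have
\[
0\le\frac g2=\G_E(z)-akz^{-1-s}\le\frac\kappa2\,z^{-s}+Q(z)-c_0+o(1)\,.
\]
If $\kappa>0$, the right side tends to $-\infty$, because $1/s>1/2$. If $\kappa=0$, it is at most $-c_0+o(1)$. Both cases are impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991).

\bibitem{BNO} K. Bessas, M. Novaga and F. Onoue, \emph{On the shape of small liquid drops minimizing nonlocal energies}, arXiv:2304.03255.

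\bibitem{CFSW} X. Cabr\'e, M. M. Fall, J. Sol\`a-Morales and T. Weth, \emph{Curves and surfaces with constant nonlocal mean curvature: meeting Alexandrov and Delaunay}, J. Reine Angew. Math. 745 (2018).

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010).

\bibitem{CG} M. C. Caputo and N. Guillen, \emph{Regularity for non-local almost minimal boundaries and applications}, arXiv:1003.2470.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. 218 (2019).

\bibitem{CFMN} G. Ciraolo, A. Figalli, F. Maggi and M. Novaga, \emph{Rigidity and sharp stability estimates for hypersurfaces with constant and almost-constant nonlocal mean curvature}, J. Reine Angew. Math. 741 (2018).

\bibitem{DYY} M. G. Delgadino, X. Yan and Y. Yao, \emph{Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations}, Comm. Pure Appl. Math. 75 (2022).

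\bibitem{DMV1} S. Dipierro, F. Maggi and E. Valdinoci, \emph{Asymptotic expansions of the contact angle in nonlocal capillarity problems}, J. Nonlinear Sci. 27 (2017).

\bibitem{DMV2} S. Dipierro, F. Maggi and E. Valdinoci, \emph{Minimizing cones for fractional capillarity problems}, Rev. Mat. Iberoam. 38 (2022).

\bibitem{Fall} M. M. Fall, \emph{Regularity results for nonlocal equations and applications}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1806.09139.

\bibitem{FR} M. M. Fall and X. Ros-Oton, \emph{Global Schauder theory for minimizers of the $H^s(\Omega)$ energy}, J. Funct. Anal. 283 (2022).

\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot and M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015).

\bibitem{Finn} R. Finn, \emph{Equilibrium capillary surfaces}, Grundlehren Math. Wiss. 284, Springer, 1986.

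\bibitem{FL} R. L. Frank and E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013).

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, second edition, Amer. Math. Soc., 2001.

\bibitem{MV} F. Maggi and E. Valdinoci, \emph{Capillarity problems with nonlocal surface tension energies}, Comm. Partial Differential Equations 42 (2017).

\bibitem{MNP} A. Malchiodi, M. Novaga and D. Pagliardini, \emph{On critical points of the relative fractional perimeter}, arXiv:1802.01510.

\bibitem{Mi} C. Mihaila, \emph{Axial symmetry for fractional capillarity droplets}, arXiv:1710.03421.

\bibitem{SV} O. Savin and E. Valdinoci, \emph{Regularity of nonlocal minimal cones in dimension 2}, Calc. Var. Partial Differential Equations 48 (2013).

\bibitem{Wente} H. C. Wente, \emph{The symmetry of sessile and pendent drops}, Pacific J. Math. 88 (1980).

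\end{thebibliography}

\end{document}
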